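\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE Fractional integration for Laguerre expansions:\\[.2cm] the two-weight problem}\\[.4cm]
(Claude. Autonomous unpublished manuscript)
\end{center}

\bigskip\noindent
{\bf Key words.} Fractional integration, Laguerre functions, two-weight inequalities, testing conditions

\medskip\noindent
{\bf AMS(MOS) subject classifications.} 33C45, 42C10, 26D15, 47G40

\section{Introduction}

This paper determines all pairs of weights for which the fractional integral of Laguerre expansions is bounded from $L^p$ to $L^q$. We first find the exact size of its kernel, exponential factor included. On either side of the diagonal the kernel is comparable to the product of a function of $x$, a function of $y$ and a slowly varying factor. For power weights this reduces the problem to convolution inequalities on the line. For arbitrary weights it shows on which functions the operator has to be tested.

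\medskip
Fix $\alpha>-1$, $\sigma>0$ and $\lambda>0$. We put $dm(x)=x^\alpha dx$ and denote the norm of $L^p((0,\infty),dm)$ by $\|\cdot\|_p$. The constants implicit in $\lesssim$ and $\approx$ depend only on $\alpha,\sigma,\lambda,p,q$, and on $a,b$ where these occur. In terms of the orthonormal basis
$$l_k^\alpha(x)=(k!/\Gamma(k+\alpha+1))^{1/2}e^{-x/2}L_k^\alpha(x),\qquad k\ge0,$$
of $L^2(dm)$, the fractional integral is
$$I_\sigma f=\sum_{k=0}^\infty (k+\lambda)^{-\sigma}\Big(\int_0^\infty f\,l_k^\alpha\,dm\Big)\,l_k^\alpha .$$
The value $\lambda=1$ gives the operator of Gasper, Stempak and Trebels \cite{GST}, and $\lambda=(\alpha+1)/2$ gives the negative powers of the Laguerre differential operator. On $L^2(dm)$ we have $I_\sigma f(x)=\int K(x,y)f(y)\,dm(y)$, where
\begin{equation}\label{K}
K(x,y)=\frac1{\Gamma(\sigma)}\int_0^\infty t^{\sigma-1}e^{-\lambda t}P_t(x,y)\,dt,\qquad
P_t(x,y)=\sum_{k=0}^\infty e^{-kt}l_k^\alpha(x)l_k^\alpha(y)>0 .
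\end{equation}
We use this integral to define $I_\sigma f$ for all $f\ge0$, and for all $f$ for which it converges absolutely almost everywhere.

\medskip
Write $\delta=1/p-1/q$. The main theorem of \cite{GST} is the inequality
\begin{equation}\label{power}
\|x^{-b}I_\sigma f\|_q\le C\|x^af\|_p
\end{equation}
under the hypotheses $\alpha\ge0$, $\sigma<\alpha+1$, $1<p\le q<\infty$, $a<(\alpha+1)/p'$, $b<(\alpha+1)/q$ and $0\le a+b=\sigma-(\alpha+1)\delta$. Further sufficient conditions are due to Kanjin and Sato \cite{KS}, Gasper and Trebels \cite{GT}, and Nowak and Stempak \cite{NS1}. De N\'apoli, Drelichman and Dur\'an \cite{DDD} admit $\alpha>-1$ and relax the last hypothesis to $-(\alpha+\frac12)\delta\le a+b\le\sigma-(\alpha+1)\delta$. Nowak and Stempak \cite{NS2} found necessary and sufficient conditions in the unweighted case, for expansions of convolution type and of Hermite type, and they list the characterization for power weights as a problem for further research. They solved its analogue for the Hankel transform in \cite{NS3}. Our first theorem settles the Laguerre problem.

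\begin{theorem}\label{T1}
Let $1\le p,q\le\infty$ and $a,b\in\mathbb R$. Then (\ref{power}) holds if and only if the following three conditions are satisfied.
\begin{itemize}
\item[{\rm(i)}] $a<(\alpha+1)/p'$ and $b<(\alpha+1)/q$. Equality is allowed in the first inequality if $p=1$, and in the second if $q=\infty$.
\item[{\rm(ii)}] If $p\le q$, then $\;-\sigma-\alpha\delta\le a+b\le\sigma-(\alpha+1)\delta$.\\
If $q<p$, then $\;|a+b+(\alpha+1)\delta|<\sigma$.
\item[{\rm(iii)}] If $p=1$ or $q=\infty$, then $\delta\ne2\sigma$. Moreover, the upper bound for $a+b$ is strict in each of the cases
$$p=1,\ q<\infty,\ a=0;\qquad p>1,\ q=\infty,\ b=0;\qquad p=1,\ q=\infty,\ a=b=0 .$$
\end{itemize}
\end{theorem}

We turn to arbitrary weights $u,w\ge0$. Let $N\in[0,\infty]$ be the least constant in
\begin{equation}\label{two}
\|u\,I_\sigma(wf)\|_q\le N\|f\|_p,\qquad f\ge0 .
\end{equation}
We assume that $u\in L^q_{\rm loc}(0,\infty)$ and $w\in L^{p'}_{\rm loc}(0,\infty)$. Since $K$ is bounded below on compact sets, this is necessary for $N<\infty$ unless one of the weights vanishes almost everywhere. The \emph{dual problem} arises when $(u,w,p,q)$ is replaced by $(w,u,q',p')$. It has the same constant $N$, and a star marks the quantities that belong to it.

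With $\bar y=\min\{y,1\}$ define
$$\Psi(y)=\int_{\bar y}^2t^{\sigma-\alpha-2}dt,\qquad
\phi(x)=e^{x/2}(1+x)^{\lambda-\alpha-1},\qquad
\psi(y)=e^{-y/2}(1+y)^{-\lambda}\Psi(y).$$
The letter $J$ always denotes an interval $(t_1,t_2)$ with $0<t_1<t_2<\infty$, and $0/0=0\cdot\infty=0$. For $\chi\in\{\phi,\psi\}$ and $1<p,q<\infty$ let
$$d\mu_\chi=(\chi w)^{p'}dm,\qquad
\tau_\chi(J)=\big\|u\,I_\sigma(\chi^{p'-1}w^{p'}\one_J)\big\|_q,\qquad
\Theta_\chi(x)=\sup_{J\ni x}\frac{\tau_\chi(J)}{\mu_\chi(J)^{1/q}},$$
and
$$T=\max_\chi\,\sup_J\frac{\tau_\chi(J)}{\mu_\chi(J)^{1/p}}\quad\text{if }p\le q,\qquad\quad
T=\max_\chi\|\Theta_\chi\|_{L^r(\mu_\chi)}\quad\text{if }\frac1r=\frac1q-\frac1p>0 .$$
The following is the central result of the paper.

\begin{theorem}\label{T2}
For all $1<p,q<\infty$ and all weights $u,w$ we have $N\approx T+T^*$.
\end{theorem}

One would like to have, at least for $p\le q$, conditions of Muckenhoupt type, in which the operator no longer appears. To state the natural ones, put for $0<x<y$
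$$\kappa(h)=\int_{\bar h}^2t^{2\sigma-2}dt,\qquad \Lambda(x,y)=\log\frac{2+y}{1+x},$$
$$H(x,y)=H(y,x)=\Lambda(x,y)^{\sigma-1}\Big[1+\frac{\bar y^{\,\sigma-\alpha-1}}{\Psi(y)}\,\kappa\Big(\frac{y-x}{\bar y}\Big)\Big].$$
Note that $\kappa\gtrsim1$ and $\bar y^{\,\sigma-\alpha-1}\lesssim\Psi(y)$. For $\sigma>1/2$ the function $\kappa$ is bounded, so that $H\approx\Lambda^{\sigma-1}$. With $H_J(y)=\inf_{x\in J}H(x,y)$ let
$$A=\sup_J\Big\{\|u\phi\one_J\|_q\,\|w\psi H_J\one_{(t_2,\infty)}\|_{p'}
+\|u\psi\one_J\|_q\,\|w\phi H_J\one_{(0,t_1)}\|_{p'}\Big\}.$$

\begin{theorem}\label{T3}
Let $1<p\le q<\infty$.
\begin{itemize}
\item[{\rm(a)}] If $p<q$ or $\sigma\ge1$, then $N\approx A+A^*$ for all weights $u,w$.
\item[{\rm(b)}] If $p=q$ and $\sigma<1$, there are weights with $A+A^*<\infty$ and $N=\infty$.
\end{itemize}
\end{theorem}

\noindent
{\bf Remarks.} 1) The lower bound for $a+b$ in Theorem \ref{T1} is smaller than that of \cite{DDD} by $\sigma-\delta/2$. This is positive unless the admissible interval is a single point. For $p=q$, for instance, (ii) reads $|a+b|\le\sigma$.

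\smallskip\noindent
2) Our upper bounds carry over to every multiplier $\int_0^\infty e^{-kt}\Omega(t)\,dt$ with $|\Omega(t)|\lesssim t^{\sigma-1}e^{-\lambda t}$, because $P_t>0$. For the sequence $\Gamma(k+1)/\Gamma(k+\sigma+1)$ the function $\Omega(t)$ lies between multiples of $t^{\sigma-1}e^{-2t}$ and $t^{\sigma-1}e^{-t/2}$. Since (i)--(iii) do not involve $\lambda$, both directions of Theorem \ref{T1} hold for this sequence.

\smallskip\noindent
3) The exponents left out of Theorem \ref{T2} are elementary. For $p=1$ we have $N=\operatorname{ess\,sup}_y w(y)\|uK(\cdot,y)\|_q$, for $p=\infty$ we have $N=\|uI_\sigma w\|_q$, and $q=1,\infty$ follow by duality. Here, as in $\tau_\chi$, one may replace $K$ by the explicit expression of Lemma \ref{L1}. We do not treat $q<1$, and $N$ is determined only up to constant factors.

\smallskip\noindent
4) Testing conditions for fractional integrals go back to Sawyer \cite{Sa}; the one-sided case is in \cite{Lo}. For $q<p$, positive dyadic operators were treated by Tanaka \cite{Ta} and by H\"anninen, Hyt\"onen and Li \cite{HHL}, and conditions in the form of a maximal function were used by Verbitsky \cite{Ve}. Our proof of Theorem \ref{T2} adapts the method of parallel stopping cubes of Lacey, Sawyer, Shen and Uriarte-Tuero, in the form given in \cite{Hy}. The quantity $A$ is modelled on the conditions of Gabidzashvili and Kokilashvili (see \cite{EKM}). These results cannot be applied to $K$ as it stands, because $K$ decays exponentially. What makes their methods available is the factorization in Lemma \ref{L1}.

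\medskip
Section 2 contains the kernel estimate and the proof of Theorem \ref{T1}. In Section 3 we split the operator into two one-sided parts and prove Theorem \ref{T2}. Section 4 is devoted to Theorem \ref{T3}.

\section{Proof of the power weight case}

Everything rests on the following estimate.

\begin{lemma}\label{L1}
Uniformly in $0<x<y$,
$$K(x,y)\approx\phi(x)\,\psi(y)\,H(x,y).$$
\end{lemma}

For $\lambda=(\alpha+1)/2$ and bounded $y-x$ this is contained in \cite[Theorem 2.1]{NS2}. Elsewhere the upper and lower bounds of \cite{NS2} have different constants in the exponential, which is not enough for general weights. In Case 2 below we take the phase as the new variable, a device familiar from work on the Mehler kernel (cf.\ \cite{MPS}).

\pf{Proof.} Put $h=y-x$, $\xi=\sqrt x$, $\zeta=\sqrt y$, $\rho=e^{-t/2}$ and $\omega=\sqrt{1-\rho^2}$. The Hille--Hardy formula \cite[(5.1.15)]{Sz} reads
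$$P_t(x,y)=\omega^{-2}\exp\Big(-\frac{(1+\rho^2)(x+y)}{2\omega^2}\Big)(\xi\zeta\rho)^{-\alpha}\,
\mathcal I_\alpha\Big(\frac{2\xi\zeta\rho}{\omega^2}\Big).$$
The modified Bessel function satisfies $\mathcal I_\alpha(s)\approx s^\alpha(1+s)^{-\alpha-1/2}e^s$ for $s>0$. Hence
\begin{equation}\label{P}
P_t(x,y)\approx\omega^{-1}(\omega^2+\xi\zeta\rho)^{-\alpha-1/2}e^{-Q},
\end{equation}
where
\begin{equation}\label{Q}
Q=\frac{(\zeta-\xi)^2}{4}\coth\frac t4+\frac{(\zeta+\xi)^2}{4}\tanh\frac t4
=\frac h2+\frac{(\rho\zeta-\xi)^2}{\omega^2}.
\end{equation}

\smallskip\noindent
\emph{Case 1: $h\le1$.} Here the assertion is
\begin{equation}\label{near}
K\approx\Psi(y)+y^{\sigma-\alpha-1}\kappa(h/y)\quad(y\le2),\qquad
K\approx y^{-\alpha-\sigma}\kappa(h)\quad(y\ge2).
\end{equation}
For $t\ge1$ we have $Q\approx y$ and $\omega\approx1$. So the range $t\ge1$ in (\ref{K}) contributes $\approx1$ if $y\le2$, and $O(e^{-cy})$ if $y\ge2$. For $t\le1$ we have $Q\approx h^2/(yt)+yt$. So the range $t\le1$ is bounded above and below, with different values of $c>0$, by multiples of
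\begin{equation}\label{small}
\int_0^1t^{\sigma-3/2}(t+\xi\zeta)^{-\alpha-1/2}e^{-c(h^2/(yt)+yt)}dt .
\end{equation}
Splitting at $s=v^2/4$ and $s=1/2$ shows that
\begin{equation}\label{kap}
\int_0^Rs^{\sigma-3/2}e^{-c(v^2/s+s)}ds\approx\kappa(v),\qquad 0<v\le1,\quad R\ge1/2 .
\end{equation}
If $y\ge2$, then $t+\xi\zeta\approx y$, and the substitution $s=yt$ in (\ref{small}) gives (\ref{near}).

Let $y\le2$. The range $t\ge y/2$ in (\ref{K}) contributes $\approx1+\int_{y/2}^1t^{\sigma-\alpha-2}dt\approx\Psi(y)$. With $t=ys$, the remaining part of (\ref{small}) is comparable to
$$y^{\sigma-\alpha-1}\int_0^{1/2}s^{\sigma-3/2}(s+\xi/\zeta)^{-\alpha-1/2}e^{-c(h/y)^2/s}ds .$$
This integral is $\approx\kappa(h/y)$. For $x\ge y/2$ this follows from (\ref{kap}). For $x<y/2$ both quantities are $\approx1$, since $h/y>1/2$ and $s\le s+\xi/\zeta\le2$.

\smallskip\noindent
\emph{Case 2: $h\ge1$.} Now $y\ge1$, and the assertion is
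\begin{equation}\label{far}
e^{h/2}K\approx\Lambda^{\sigma-1}(1+x)^{\lambda-\alpha-1}y^{-\lambda}.
\end{equation}
Put $z=(\rho\zeta-\xi)/\omega$ and $Z=(\zeta-\rho\xi)/\omega>0$. Direct computation gives
\begin{equation}\label{id}
\frac{dz}{d\rho}=\frac Z{\omega^2},\qquad Z^2=h+z^2,\qquad
\zeta Z+\xi z=\frac h\omega,\qquad \xi Z+\zeta z=\frac{\rho h}\omega .
\end{equation}
As $\rho$ runs through $(0,1)$, $z$ increases from $-\xi$ to $\infty$. By (\ref{P}) and (\ref{Q}),
\begin{equation}\label{zint}
e^{h/2}K\approx\int_{-\xi}^\infty t^{\sigma-1}\rho^{2\lambda-1}\,\frac\omega Z\,
(\omega^2+\xi\zeta\rho)^{-\alpha-1/2}e^{-z^2}dz .
\end{equation}
Let $v=\xi+z>0$ and $W=(1+|z|)\log(e/\bar v)$, where $\bar v=\min\{v,1\}$. Write $X\sim Y$ if $W^{-C}\lesssim X/Y\lesssim W^C$ for some constant $C$. With $\rho_0=((1+x)/(2+y))^{1/2}$ we claim that
\begin{equation}\label{five}
Z\sim\sqrt h,\qquad \omega\sim\frac{\sqrt h}\zeta,\qquad \rho\sim\rho_0\bar v,\qquad
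t\sim\Lambda,\qquad \omega^2+\xi\zeta\rho\sim1+x .
\end{equation}

The first relation follows from $Z^2=h+z^2$ and $h\ge1$. The second holds because $h/\omega=\zeta Z+\xi z$ lies between $\zeta(Z-|z|)\ge\zeta h/(2Z)$ and $2\zeta Z$.

For the third we show that $\rho\zeta\sim v$. If $z<0$, the last identity in (\ref{id}) gives $\zeta|z|<\xi Z$. Together with $(\xi Z)^2-(\zeta z)^2=h(\xi^2-z^2)$ it also gives
$$\rho\zeta=\zeta\omega\,\frac{\xi^2-z^2}{\xi Z+\zeta|z|}\approx\frac{\zeta\omega}Z\,v\sim v .$$
If $z\ge0$, then $\rho\zeta=\xi+z\omega$. For $\xi\ge1$ this lies between $\xi$ and $v\le\xi(1+z)$. For $\xi<1$ we have $h/y\ge1/2$, hence $\omega\sim1$. Thus $\rho\zeta\sim v$ in all cases. Since $v\approx\bar v(1+v)\sim\bar v(1+\xi)$, the third relation follows.

Next, $t=\log\rho^{-2}\approx\omega^2\log(e/\rho)$, and similarly $\Lambda=\log\rho_0^{-2}\approx(h/y)\log(e/\rho_0)$. The numbers $\log(e/\rho)$ and $\log(e/\rho_0)$ are at least $1$, and they differ by $|\log(\rho/\rho_0)|\lesssim W$. This proves the fourth relation.

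Finally, $\omega^2+\xi\zeta\rho\sim h/y+\xi v\lesssim(1+x)(1+|z|)$. For the lower bound, suppose first that $\xi\le1$ or $v\le\xi/2$. Then $1+x\sim1$, and $h/y\ge1/(1+x)$. In the remaining case $\xi v\ge x/2\gtrsim1+x$. This completes the proof of (\ref{five}).

Insert (\ref{five}) into (\ref{zint}). The integrals $\int_{-\xi}^\infty\bar v^{\,2\lambda-1}W^{\pm C}e^{-z^2}dz$ are bounded above uniformly in $\xi$, because $\lambda>0$. They are bounded below, as the range $1\le z\le2$ shows. Therefore
$$e^{h/2}K\approx\Lambda^{\sigma-1}\rho_0^{2\lambda-1}\zeta^{-1}(1+x)^{-\alpha-1/2},$$
which is (\ref{far}). \done

\pf{Proof of Theorem \ref{T1}.} Set
$$a_0=\frac{\alpha+1}{p'}-a,\qquad b_0=\frac{\alpha+1}q-b,\qquad
\theta=\sigma-(\alpha+1)\delta-a-b,\qquad \eta=\sigma+\alpha\delta+a+b .$$
Then $\theta=a_0+b_0+\sigma-\alpha-1$ and $\theta+\eta=2\sigma-\delta$. Let $r=\infty$ if $p\le q$, and $r=-1/\delta$ if $q<p$. Condition (ii) says precisely that
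\begin{equation}\label{Lr}
e^{\theta t}\in L^r((-\infty,0),dt),\qquad y^{-\eta}\in L^r((1,\infty),dy),
\end{equation}
and it implies $\delta\le2\sigma$.

Since $K\gtrsim1$ on $(0,1)^2$, inequality (\ref{power}) forces $x^{-b}\one_{(0,1)}\in L^q(dm)$ and $y^{-a}\one_{(0,1)}\in L^{p'}(dm)$. This is (i), which we assume from now on.

The kernel is positive, so (\ref{power}) holds if and only if it holds for each of finitely many pieces into which we split $K$. The part $y<x$ is adjoint to the part $x<y$ of the dual problem. Passing to that problem interchanges $a_0$ and $b_0$ and leaves $\delta,\theta,\eta$ unchanged. So we consider $x<y$ only.

We shall use the following fact on the line. By H\"older's inequality, a nonnegative kernel bounded by $M(t)g(t-s)$ maps $L^p(dt)$ to $L^q(ds)$ if $M\in L^r$ and convolution with $g$ maps $L^{\min\{p,q\}}$ to $L^q$. The latter holds for $g(t)=e^{-c|t|}$. It holds for $g(t)=e^{-c|t|}\kappa(|t|)$ if $\delta<2\sigma$, by Young's inequality, and if $\delta=2\sigma$ and $1<p<q<\infty$, by the Hardy--Littlewood--Sobolev inequality.

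\smallskip\noindent
\emph{The region $y>2$.} For $x\le1$ we have $K\lesssim e^{-y/4}$, and this piece is bounded by (i). For $x>1$ we pass to Lebesgue measure, which turns the kernel into $x^{-b+\alpha/q}K(x,y)y^{-a+\alpha/p'}$. The numbers $y/x$ and $y\Lambda$ lie between $c$ and $C(1+h)^2$, where $h=y-x$. So by Lemma \ref{L1} the new kernel is
\begin{equation}\label{k1}
\lesssim y^{-\eta}e^{-h/4}\kappa(h),\qquad\text{and}\quad\approx y^{-\eta}\kappa(h)\quad\text{for }h\le1 .
\end{equation}

\smallskip\noindent
\emph{The region $y\le2$.} Here $K\approx\Psi(y)+y^{\sigma-\alpha-1}\kappa(h/y)$, and for $x<y/2$ the second term is dominated by the first. Put $x=e^s$, $y=e^t$. With respect to $ds$ and $dt$ the kernel becomes $x^{b_0}K(x,y)y^{a_0}$. It is comparable, for $s<t\le\log2$, to the sum of
\begin{equation}\label{k2}
e^{\theta t}\kappa(t-s)\one_{\{t-s\le\log2\}}
\end{equation}
and
\begin{equation}\label{k3}
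e^{-b_0(t-s)}M_1(t),\qquad M_1(t)=e^{(a_0+b_0)t}\Psi(e^t).
\end{equation}

We treat (\ref{k1}) and (\ref{k2}) together. By the fact above, both are bounded if (ii) and the first part of (iii) hold. Conversely, apply them to $\sum_jc_j\one_{[j,j+1/4]}$ with $c_j\ge0$, and look at the image on the intervals $[j-1/4,j]$. Boundedness implies that $(j^{-\eta})_{j\ge3}$ and $(e^{\theta j})_{j\le0}$ multiply $\ell^p$ into $\ell^q$. Hence these sequences belong to $\ell^r$, which is (\ref{Lr}). If $\delta=2\sigma$, then $\kappa\notin L^q(0,1)$ when $p=1$, and $\kappa\notin L^{p'}(0,1)$ when $q=\infty$. So the first part of (iii) is necessary too.

It remains to discuss (\ref{k3}), and we may assume (ii). If $\sigma<\alpha+1$, then $M_1(t)\approx e^{\theta t}$. If $\sigma\ge\alpha+1$ and $a_0+b_0>0$, then $\theta>0$ and $M_1(t)\lesssim e^{(a_0+b_0)t/2}$. Thus for $b_0>0$ we have $M_1\in L^r$, and (\ref{k3}) is bounded.

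If $b_0=0$, then $q=\infty$ and $b=0$, and the norm of (\ref{k3}) equals $\|M_1\|_{L^{p'}(-\infty,\log2)}$. For $p>1$ we have $a_0>0$, and this norm is finite exactly when $\theta>0$. For $p=1$ it is finite unless $a_0=0$ and $\sigma=\alpha+1$, that is, unless $a=b=\theta=0$. These are the last two cases in (iii). The first case comes from the dual problem. \done

\section{Extension to arbitrary weights}

In this section $1<p,q<\infty$. Let
$$\mu=\mu_\psi,\qquad d\nu=(\phi u)^qdm,\qquad Sf(x)=\int_x^\infty H(x,y)f(y)\,d\mu(y).$$
In the bilinear form belonging to (\ref{two}) insert the functions $f(\psi w)^{p'-1}$ and $g(\phi u)^{q-1}$. Their norms in $L^p(dm)$ and $L^{q'}(dm)$ are $\|f\|_{L^p(\mu)}$ and $\|g\|_{L^{q'}(\nu)}$. By Lemma \ref{L1}, the part $x<y$ of the form is then comparable to $\int g\,Sf\,d\nu$. The part $y<x$ is the corresponding part of the dual problem. Thus $N$ is comparable to the sum of
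$$\|S\|=\|S\|_{L^p(\mu)\to L^q(\nu)}$$
and the same quantity for the dual problem. Denoting the adjoint of $S$ by $S'$, we also get from Lemma \ref{L1}
\begin{equation}\label{test}
\|S\one_J\|_{L^q(\nu)}\lesssim\tau_\psi(J),\qquad
\|S'\one_J\|_{L^{p'}(\mu)}\lesssim\tau^*_\phi(J),\qquad \nu=\mu^*_\phi .
\end{equation}

Unlike $K$, the kernel $H$ varies slowly. To express this, let $s(x)=\log(1+x)$ and $d(x,y)=|s(x)-s(y)|$.

\begin{lemma}\label{L2}
Let $x<y$ and $x'<y'$. If $d(x,x')+d(y,y')\le2\min\{d(x,y),d(x',y')\}$, then $H(x,y)\approx H(x',y')$.
\end{lemma}

\pf{Proof.} Write $d=d(x,y)$ and $d'=d(x',y')$. The hypothesis gives $d\approx d'$. Since $d\le s(y)$, it also gives $s(y')\le3s(y)$, and by symmetry $s(y)\approx s(y')$. As $\bar y\approx\min\{s(y),1\}$, we get $\bar y\approx\bar y'$ and $\Psi(y)\approx\Psi(y')$. Moreover,
$$\Lambda(x,y)\approx d+(1+y)^{-1},\qquad y-x=(1+y)(1-e^{-d}).$$
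If $\min\{d,d'\}\le1$, then $1+y\approx1+y'$. So the two values of $\Lambda$ are comparable, and so are $y-x$ and $y'-x'$. If $\min\{d,d'\}>1$, both values of $\Lambda$ are $\approx d$, and both differences exceed $1$, so that the factor $\kappa$ is constant. \done

\pf{Proof of Theorem \ref{T2}.} \emph{Necessity.} By duality it suffices to show that $T\lesssim N$. Fix $\chi$. Inequality (\ref{two}) implies
\begin{equation}\label{nec}
\|u\,I_\sigma(\chi^{p'-1}w^{p'}f)\|_q\le N\|f\|_{L^p(\mu_\chi)} .
\end{equation}
For $p\le q$ take $f=\one_J$.

Let $q<p$ and $N<\infty$, and put $c_J=\tau_\chi(J)\mu_\chi(J)^{-1/q}$. By Lindel\"of's theorem, countably many intervals suffice in the definition of $\Theta_\chi$. By monotone convergence it is therefore enough to estimate $\Theta=\max c_J\one_J$, where $J$ runs through a finite family.

A finite family of intervals has a subfamily with the same union that splits into two disjoint families. So for each $j\in\mathbb Z$ we can choose a family $\mathcal J_j$ of disjoint intervals with $c_J>2^j$ that carries at least half of the $\mu_\chi$-measure of $\{\Theta>2^j\}$. The function
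$$f=\sum_j2^{jr/p}\sum_{J\in\mathcal J_j}\one_J$$
satisfies $f\lesssim\Theta^{r/p}$. We use (\ref{nec}), the inequality $(\sum a_i)^q\ge\sum a_i^q$ for $a_i\ge0$, and the identity $rq/p+q=r$. They give
$$N^q\|\Theta\|_{L^r(\mu_\chi)}^{r-q}\gtrsim\sum_j2^{jrq/p}\sum_{J\in\mathcal J_j}\tau_\chi(J)^q
\ge\frac12\sum_j2^{jr}\mu_\chi\{\Theta>2^j\}\approx\|\Theta\|_{L^r(\mu_\chi)}^r .$$
The last norm is finite, hence it is $\lesssim N$.

\smallskip\noindent
\emph{Sufficiency.} We have to show that $\|S\|\lesssim T+T^*$. Restricting $u$ and $w$ to an interval $J_0$ does not increase $T$ or $T^*$. By monotone convergence we may thus assume that both weights vanish off $J_0$. Then $\mu$ and $\nu$ are finite, and the testing conditions apply to every subinterval of $[0,\infty)$. Let $f,g\ge0$ be bounded.

Dyadic intervals, their lengths $|I|$ and their translates are understood in the variable $s$. Call two dyadic intervals $I,I'$ of equal length a \emph{pair} if $I$ lies to the left of $I'$, they are not adjacent, and their parents are adjacent. Then $I'$ is $I+2|I|$ or $I+3|I|$. The rectangles $I\times I'$ partition $\{0\le x<y\}$. By Lemma \ref{L2}, $H$ is comparable to a constant $H_{I,I'}$ on each of them. It is enough to bound
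\begin{equation}\label{sum}
\sum_{(I,I')}H_{I,I'}\int_{I'}f\,d\mu\int_Ig\,d\nu
\end{equation}
for a finite set of pairs with $\mu(I')\nu(I)>0$. All of them lie in one dyadic interval $I_0$.

Let $\av fF$ be the $\mu$-average of $f$ over $F$, and let $f^\sharp$ be the dyadic maximal function of $f$ with respect to $\mu$. We construct the family $\mathcal F$ of principal intervals. It contains $I_0$, and with each $F$ it contains the maximal dyadic $F'\subset F$ for which $\av f{F'}>2\av fF$. Let $E_F$ be $F$ with these $F'$ removed. The sets $E_F$ are disjoint, and $\mu(E_F)\ge\mu(F)/2$. Therefore
\begin{equation}\label{carl}
\sum_{F\in\mathcal F}\av fF^p\,\mu(F)\le2\|f^\sharp\|_{L^p(\mu)}^p\lesssim\|f\|_{L^p(\mu)}^p .
\end{equation}
We claim that
\begin{equation}\label{key}
\Big(\sum_{F\in\mathcal F}\av fF^q\,\|S\one_F\|_{L^q(\nu)}^q\Big)^{1/q}\lesssim T\,\|f\|_{L^p(\mu)} .
\end{equation}
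For $p\le q$ this follows from (\ref{test}), (\ref{carl}) and $\ell^p\subset\ell^q$. For $q<p$ we have $\|S\one_F\|_{L^q(\nu)}^q\lesssim\mu(F)\Theta_\psi(x)^q$ for $\mu$-almost all $x\in F$. The sum in (\ref{key}) is then $\lesssim\int(f^\sharp\Theta_\psi)^qd\mu$, and H\"older's inequality gives the claim.

Construct $\mathcal G$ in the same way from $g$ and $\nu$; averages of $g$ refer to $\nu$. To a pair $(I,I')$ assign the smallest $F\in\mathcal F$ containing $I'$ and the smallest $G\in\mathcal G$ containing $I$. Then $\av f{I'}\le2\av fF$ and $\av gI\le2\av gG$.

Consider first the pairs with $|G|\le|F|$, and write $G\to F$ if $(G,F)$ is assigned to such a pair. In this situation $I'$ lies in one of the four intervals $G+j|G|$, $0\le j\le3$. That interval is contained in $F$, and $F$ is the smallest member of $\mathcal F$ containing it. Hence for each $G$ there are at most four $F$ with $G\to F$. The functions $g_F=\sup_{G\to F}\av gG\one_G$ therefore satisfy
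$$\sum_F\|g_F\|_{L^{q'}(\nu)}^{q'}\le4\sum_G\av gG^{q'}\nu(G)\lesssim\|g\|_{L^{q'}(\nu)}^{q'},$$
by the analogue of (\ref{carl}). For the pairs under consideration,
$$\int_{I'}f\,d\mu\int_Ig\,d\nu\le4\av fF\,\mu(I')\int_Ig_F\,d\nu .$$
The rectangles are disjoint and $I'\subset F$. So the contribution of these pairs to (\ref{sum}) is
$$\lesssim\sum_F\av fF\int g_F\,S\one_F\,d\nu
\le\sum_F\av fF\|S\one_F\|_{L^q(\nu)}\|g_F\|_{L^{q'}(\nu)}
\lesssim T\,\|f\|_{L^p(\mu)}\|g\|_{L^{q'}(\nu)},$$
by H\"older's inequality and (\ref{key}).

For the pairs with $|F|<|G|$, the interval $I$ lies in one of the intervals $F-j|F|$, $0\le j\le3$. We interchange the roles of $(f,\mu,p,S)$ and $(g,\nu,q',S')$ and use the second inequality in (\ref{test}). This gives the same bound with $T^*$ in place of $T$. \done

\section{Conditions of Muckenhoupt type}

We keep the notation of Section 3 and put
$$A_1=\sup_J\nu(J)^{1/q}\|H_J\one_{(t_2,\infty)}\|_{L^{p'}(\mu)},\qquad
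A_2=\sup_J\mu(J)^{1/p'}\|H_J\one_{(0,t_1)}\|_{L^q(\nu)} .$$
These come from the first term of $A$ and the second term of $A^*$. The other two terms give $A_1^*$ and $A_2^*$. If $f\ge0$ is supported in $(t_2,\infty)$, then $Sf\ge\int H_Jf\,d\mu$ on $J$. This and the same observation for $S'$ show that
\begin{equation}\label{low}
A_1+A_2\le2\|S\| .
\end{equation}

We need two known results. Both concern $1<p\le q<\infty$ and arbitrary absolutely continuous measures $\mu,\nu$ on $(0,\infty)$. The first is Hardy's inequality \cite{Br}: for $V\ge0$, the norm of $f\mapsto\int_x^\infty Vf\,d\mu$ from $L^p(\mu)$ to $L^q(\nu)$ is comparable to
$$\sup_{R>0}\nu(0,R)^{1/q}\|V\one_{(R,\infty)}\|_{L^{p'}(\mu)}.$$
The second is due to Bloom and Kerman \cite{BK} and Oinarov \cite{Oi}. Let $k(x,y)\ge0$, $x<y$, be nonincreasing in $x$ and nondecreasing in $y$, and let $k(x,z)\le C(k(x,y)+k(y,z))$ for $x<y<z$. Then the norm of $f\mapsto\int_x^\infty k(x,y)f(y)\,d\mu(y)$ is comparable to
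\begin{equation}\label{oin}
\sup_{t>0}\nu(0,t)^{1/q}\|k(t,\cdot)\one_{(t,\infty)}\|_{L^{p'}(\mu)}
+\sup_{t>0}\mu(t,\infty)^{1/p'}\|k(\cdot,t)\one_{(0,t)}\|_{L^q(\nu)} .
\end{equation}

\pf{Proof of Theorem \ref{T3} (a).} By (\ref{low}) and duality it suffices to prove $\|S\|\lesssim A_1+A_2$.

Let $\sigma\ge1$. Then $H\approx k=\Lambda^{\sigma-1}$. The function $\Lambda$ has the required monotonicity, and $\Lambda(x,z)\le\Lambda(x,y)+\Lambda(y,z)$. Take $J=(\varepsilon,t)$ in $A_1$ and $J=(t,1/\varepsilon)$ in $A_2$, and let $\varepsilon\to0$. It follows that (\ref{oin}) is $\lesssim A_1+A_2$.

Now let $p<q$, with $\sigma$ arbitrary. We first show that for every $t>0$
\begin{equation}\label{rect}
\|\one_{(0,t)}S(f\one_{(t,\infty)})\|_{L^q(\nu)}\lesssim(A_1+A_2)\|f\|_{L^p(\mu)} .
\end{equation}
On the part of the rectangle $x<t<y$ where $d(x,t)\le d(t,y)$, Lemma \ref{L2} gives $H(x,y)\approx H(t,y)$. In the variables $d(x,t)$ and $d(t,y)$ this part is a Hardy operator. Its norm is therefore
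$$\lesssim\sup_{R>0}\ \nu\{x<t:d(x,t)<R\}^{1/q}
\Big(\int_{y>t,\;d(t,y)>R}H(t,y)^{p'}d\mu(y)\Big)^{1/p'} .$$
Let $J=(t_1,t)$ be any interval contained in $\{x<t:d(x,t)<R\}$. For $y$ in the last integral we have $H(t,y)\approx H_J(y)$, again by Lemma \ref{L2}. So the supremum is $\lesssim A_1$. On the rest of the rectangle $H(x,y)\approx H(x,t)$, and the same argument, applied to the adjoint, gives the bound $A_2$. This proves (\ref{rect}).

We pass from rectangles to the triangle by the argument of Christ and Kiselev \cite{CK}. Let $f\ge0$ and $\|f\|_{L^p(\mu)}=1$. By repeated bisection, partition $(0,\infty)$ for each $n\ge1$ into consecutive intervals $E_{n,1},\dots,E_{n,2^n}$ with $\int_{E_{n,j}}f^pd\mu=2^{-n}$. For fixed $x$, the points $y>x$ that no partition separates from $x$ form an interval on which $f=0$ $\mu$-almost everywhere. Hence
$$Sf\le\sum_{n\ge1}\sum_{j=1}^{2^{n-1}}\one_{E_{n,2j-1}}S(f\one_{E_{n,2j}}) .$$
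For fixed $n$ the terms have disjoint supports. So (\ref{rect}) gives
$$\|Sf\|_{L^q(\nu)}\lesssim(A_1+A_2)\sum_{n\ge1}2^{n/q-n/p}\lesssim A_1+A_2 .$$
\done

\pf{Proof of Theorem \ref{T3} (b).} We use the familiar example of a Cantor set of critical dimension, placed here at large scales. Let $M=2^{1/(1-\sigma)}>2$. Let $\mathcal C$ be the set of finite sums $c\sum_{i\ge0}\varepsilon_iM^i$ with $\varepsilon_i\in\{0,1\}$. If $j$ is the highest digit in which two such sums differ, their distance is $\approx cM^j$. Fix $c$ so large that all these distances are at least $4$.

In the variable $s$, let $\nu$ be Lebesgue measure on $\bigcup_{n\in\mathcal C}(n+1,n+2)$, and let $\mu$ be Lebesgue measure on $\bigcup_{n\in\mathcal C}(n+3,n+4)$. This defines locally bounded weights $u$ and $w$. For $x\in\operatorname{supp}\nu$ and $y\in\operatorname{supp}\mu$ we have $d(x,y)\ge1$, hence $H(x,y)\approx d(x,y)^{\sigma-1}$. An interval of $d$-length $R\ge1$ has $\mu$-measure and $\nu$-measure $\lesssim R^{1-\sigma}$.

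Let $\nu(J)>0$. Choose $x_0\in J\cap\operatorname{supp}\nu$ within $d$-distance $1$ of the infimum of this set, and put $R=1+d(x_0,t_2)$. Then $\nu(J)\lesssim R^{1-\sigma}$. For $y>t_2$ in $\operatorname{supp}\mu$ we have $d(x_0,y)\ge R/2$ and $H_J(y)\le H(x_0,y)$. Thus
$$\int_{t_2}^\infty H_J^{p'}d\mu\lesssim\sum_{i\ge0}(2^iR)^{(1-\sigma)(1-p')}\approx R^{-(1-\sigma)p'/p}.$$
Since $p=q$, this shows that $A_1<\infty$. The same argument gives $A_2<\infty$.

Next consider the part $y<x$ of the original operator. Regarded as a map from $L^p(\mu)$ to $L^p(\nu)$, it has a kernel comparable to
$$\frac{\psi(x)\phi(y)}{\phi(x)\psi(y)}\,H(x,y).$$
On the supports $y\le x/2$, so this is $\lesssim e^{-(x+y)/6}$. This part is therefore bounded, and (\ref{low}) for the dual problem gives $A_1^*+A_2^*<\infty$. Altogether $A+A^*<\infty$.

Finally, let $f$ and $g$ be the indicator functions of the first $2^L$ intervals carrying $\mu$ and $\nu$, respectively. Then $\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\nu)}=2^L$. Among the first $2^L$ points of $\mathcal C$ there are $2^{L-1-j}4^j$ pairs $n<n'$ whose highest differing digit is $j$, for $0\le j<L$. Each of them contributes $\approx M^{j(\sigma-1)}=2^{-j}$ to $\int g\,Sf\,d\nu$. Hence $\int g\,Sf\,d\nu\gtrsim L2^L$ for every $L$, and $N=\infty$. \done

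\begin{thebibliography}{99}\small

\bibitem{BK} S. Bloom and R. Kerman, Weighted norm inequalities for operators of Hardy type, Proc. Amer. Math. Soc. 113 (1991), 135--141.

\bibitem{Br} J. S. Bradley, Hardy inequalities with mixed norms, Canad. Math. Bull. 21 (1978), 405--408.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{DDD} P. L. De N\'apoli, I. Drelichman and R. G. Dur\'an, Multipliers of Laplace transform type for Laguerre and Hermite expansions, Studia Math. 203 (2011), 265--290.

\bibitem{EKM} D. E. Edmunds, V. Kokilashvili and A. Meskhi, \emph{Bounded and Compact Integral Operators}, Kluwer, Dordrecht, 2002.

\bibitem{GST} G. Gasper, K. Stempak and W. Trebels, Fractional integration for Laguerre expansions, Methods Appl. Anal. 2 (1995), 67--75.

\bibitem{GT} G. Gasper and W. Trebels, Norm inequalities for fractional integrals of Laguerre and Hermite expansions, Tohoku Math. J. 52 (2000), 251--260.

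\bibitem{HHL} T. S. H\"anninen, T. P. Hyt\"onen and K. Li, Two-weight $L^p$--$L^q$ bounds for positive dyadic operators: unified approach to $p\le q$ and $p>q$, Potential Anal. 45 (2016), 579--608.

\bibitem{Hy} T. P. Hyt\"onen, The $A_2$ theorem: remarks and complements, Contemp. Math. 612 (2014), 91--106.

\bibitem{KS} Y. Kanjin and E. Sato, The Hardy--Littlewood theorem on fractional integration for Laguerre series, Proc. Amer. Math. Soc. 123 (1995), 2165--2171.

\bibitem{Lo} M. Lorente, A characterization of two weight norm inequalities for one-sided operators of fractional type, Canad. J. Math. 49 (1997), 1010--1033.

\bibitem{MPS} T. Men\'arguez, S. P\'erez and F. Soria, The Mehler maximal function: a geometric proof of the weak type 1, J. London Math. Soc. 61 (2000), 846--856.

\bibitem{NS1} A. Nowak and K. Stempak, Negative powers of Laguerre operators, Canad. J. Math. 64 (2012), 183--216.

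\bibitem{NS2} A. Nowak and K. Stempak, Sharp estimates for potential operators associated with Laguerre and Dunkl-Laguerre expansions, Potential Anal. 44 (2016), 109--136; arXiv:1402.2522.

\bibitem{NS3} A. Nowak and K. Stempak, Potential operators associated with Hankel and Hankel-Dunkl transforms, J. Anal. Math. 131 (2017), 277--321; arXiv:1402.3399.

\bibitem{Oi} R. Oinarov, Two-sided norm estimates for certain classes of integral operators, Proc. Steklov Inst. Math. 204 (1994), 205--214.

\bibitem{Sa} E. T. Sawyer, A characterization of two weight norm inequalities for fractional and Poisson integrals, Trans. Amer. Math. Soc. 308 (1988), 533--545.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

\bibitem{Ta} H. Tanaka, A characterization of two-weight trace inequalities for positive dyadic operators in the upper triangle case, Potential Anal. 41 (2014), 487--499.

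\bibitem{Ve} I. E. Verbitsky, Weighted norm inequalities for maximal operators and Pisier's theorem on factorization through $L^{p\infty}$, Integral Equations Operator Theory 15 (1992), 124--153.

\end{thebibliography}

\end{document}
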